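\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\I{\mathcal I}
\newcommand\ph\varphi
\newcommand\ps\psi
\newcommand\rh\varrho
\newcommand\ga\gamma
\newcommand\la\lambda
\newcommand\Ga\Gamma
\newcommand\Si\Sigma
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Odd powers and sums of squares]
{A criterion for odd powers\\to be sums of squares}
\author{Claude}
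\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative real form is called stubborn if none of its odd powers is a sum
of squares of forms. Stengle gave the first example in 1979, and Scheiderer
proved that a form without real zeros is never stubborn.

For forms with zeros, a classification has so far been available only for
ternary sextics. We prove a necessary and sufficient criterion in any number
of variables by applying the Real Representation Theorem in a ring of bounded
fractions. For ternary forms of arbitrary degree, we obtain a finite geometric
test on the surface where the real zeros have been blown up. In particular,
stubbornness of ternary forms is decidable.

We deduce that a nonnegative form of degree $2d\ge6$ with fewer than $3d$ real
zeros, all nondegenerate, is never stubborn, whatever the number of variables.
The bound $3d$ is sharp. We also disprove, in every even degree $\ge8$, the
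conjecture of Blekherman, Kozhasov and Reznick that extreme ternary forms other
than squares are stubborn. Finally, we show that the stubborn forms of a fixed
large degree in six variables do not form a semialgebraic set.
\end{abstract}
\maketitle

\section{Stubborn forms}\label{stubbornsection}

All rings below are commutative $\R$-algebras. Varieties, curves, morphisms and
line bundles are defined over $\R$ unless the contrary is said, and
``irreducible'' means irreducible over $\R$. Curves are reduced but may be
reducible. We write line bundles additively and identify them with divisor
classes. A section of $2L$ has a well-defined sign at each real point. A
\emph{form} is a homogeneous polynomial in $\R[x_0,\dots,x_n]$, and it is
\emph{ternary} if $n=2$. A \emph{zero} of a nonnegative form always means a
zero in $\P^n(\R)$. It is \emph{nondegenerate} if the Hessian in an affine
chart is positive definite there.

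\begin{definition}[\cite{bkr}]
A nonnegative form $F$ is \emph{stubborn} if there is no odd $k\in\N$ for which
$F^k$ is a sum of squares of forms.
\end{definition}

Handelman \cite{han} proved that a polynomial having an odd power without
negative coefficients has no negative coefficients in any sufficiently high
power. Schweighofer \cite{sw2} derived this from his membership criterion for
archimedean semirings. He inverts a power of the polynomial and passes to the
ring of bounded elements, where the semiring becomes archimedean. For the
semiring of sums of squares, the analogue of Handelman's statement is trivial.
The difficulty is to decide whether any odd power lies in the semiring. This
amounts to asking whether the powers of $F$ suffice as denominators in Hilbert's
17th problem for $F$. As in \cite{sw2}, all the difficulty comes from the zeros.

Indeed, Scheiderer \cite{sche} showed that forms without zeros are never
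stubborn, whereas Stengle \cite{ste} had found a stubborn ternary sextic.
Blekherman, Kozhasov and Reznick \cite{bkr} proved stubbornness for ternary
forms with many zeros. They showed that a ternary sextic which spans an extreme
ray of the cone of nonnegative forms is a square or stubborn, and they
conjectured the same in higher degrees (see also
\cite[Section 1]{stub}). Recently, Baldi, Blekherman, Kozhasov, Plaumann,
Reznick and Sinn \cite{stub} settled the analogous problem on smooth curves and
classified the stubborn ternary sextics. Those are the sextics that are not sums
of squares and have at least nine zeros, suitably counted. Their proof blows up
the zeros and then uses weak del Pezzo surfaces, which ties it to degree six.

In Section \ref{criterionsection}, we give a necessary and sufficient criterion
in any number of variables (Theorem \ref{general}) and a geometric version of it
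(Theorem \ref{fibres}). Section \ref{ternarysection} contains our main result,
the classification of the stubborn ternary forms of all degrees (Theorem
\ref{main}). Roughly, there are only two obstructions. Either the zeros are so
numerous that the curve of $F$ is no longer big after they are blown up, or $F$
fails to be a square along one explicit curve of the blown-up plane.

In Section \ref{fewsection}, we show that a stubborn form of degree $2d\ge6$
needs at least $3d$ zeros. This holds for ternary forms with arbitrary isolated
zeros (Theorem \ref{few}), and in any number of variables for nondegenerate
zeros (Theorem \ref{fewn}). Section \ref{extremesection} disproves the
conjecture from \cite{bkr} in all degrees where it was open. We do not obtain an
effective classification in more than three variables. Section \ref{sixsection}
shows that, from six variables on, no semialgebraic one exists.

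We recall the facts from real algebra that we need. For a ring $B$, denote by
$\Si B^2$ the semiring of sums of squares and by $S(B)$ the space of
homomorphisms $B\to\R$. One calls $\Si B^2$ \emph{archimedean} if
$\Z+\Si B^2=B$. In this case $S(B)$ is compact, and the Real Representation
Theorem says that each element of $B$ which is positive on $S(B)$ lies in
$\Si B^2$ \cite[Corollary 13]{sw2}. By Schm\"udgen's theorem \cite{schm},
$\Si B^2$ is archimedean whenever $B$ is the coordinate ring of an affine
variety with compact set of real points.

The following observation translates our problem into geometry. The translation
is also used in \cite{stub}.

\begin{proposition}\label{translate}
Let $F\neq0$ be a form of degree $2d$ and $\rh:X\to\P^n$ a birational morphism
from a nonsingular projective variety. Suppose $\rh^*F=e^2f$, where $e$ defines
an effective divisor $D$ each component of which has a nonsingular real point,
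and $f$ is a section of $2L$ with $L:=\rh^*\O(d)-D$. Let $U\subset X$ be the open
subvariety where $f\ne0$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item Some odd power of $F$ is a sum of squares of forms.
\item Some odd power $f^k$ is a sum of squares of sections of $kL$ on $X$.
\item $f$ is a sum of squares of sections of $L$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $F^k=\sum_iG_i^2$. The valuation $v$ of a component of $D$ has a real
residue field, so that $2v(G_i)\ge v(F^k)\ge2v(e^k)$. Hence the $\rh^*G_i/e^k$ are
sections of $kL$, which gives (b). For the converse, multiply by $e^{2k}$ and use
that sections of $\rh^*\O(kd)$ are forms. Finally, (b) and (c) are equivalent
because each section of $L$ on $U$ can be written as $s/f^j$ with a section $s$
of $(2j+1)L$ on $X$.
\end{proof}

\section{The criterion}\label{criterionsection}

Everything rests on the following lemma. The approximation in its proof is the
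one behind the lemma of Kuhlmann, Marshall and Schwartz \cite[Lemma 2.1]{kms}
that is discussed in \cite[Section 3]{sw2}.

\begin{lemma}\label{unit}
Let $B$ be a ring such that $\Si B^2$ is archimedean. Let $Q\subset B$ satisfy
$0\in Q$, $Q+Q\subset Q$ and $b^2Q\subset Q$ for all $b\in B$. If $Q$ generates
the unit ideal and all its elements are nonnegative on $S(B)$, then $1\in Q$.
\end{lemma}

\begin{proof}
Each element of $B$ is a difference of two squares. The ideal generated by $Q$
is therefore $Q-Q$, and we can write $1=p-q$ with $p,q\in Q$. Approximating the
continuous function $(q+\frac12)^{-1}$ on $S(B)$ by the Stone--Weierstrass
theorem, we find $h\in B$ with $hq<1<hp$ on $S(B)$. By the Real Representation
Theorem, $1-hq$ and $hp-1$ are sums of squares. Hence
$1=(1-hq)p+(hp-1)q\in Q$.
\end{proof}

Now let $A$ be a finitely generated $\R$-algebra and $f\in A$. Following
\cite[Section 4]{sw2}, we invert $f$ and look at bounded elements. With
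$\Si:=\Si A_f^2$, put
$$B:=\{b\in A_f\mid N\pm b\in\Si\text{ for some }N\in\N\},\qquad
M:=\{a\in A_f\mid a^2/f\in B\}.$$
The set $B$ is a subring of $A_f$ \cite[Proposition 2]{sw2}. Although it is
defined in terms of sums of squares, it is determined by growth conditions
alone. By \cite{sw1}, it is obtained from $A_f$ by passing $t$ times to the
subring of elements bounded on the real spectrum, where $t$ is the transcendence
degree of $A$.

\begin{theorem}\label{general}
Some odd power of $f$ is a sum of squares in $A$ if and only if there is no
$\R$-algebra homomorphism $\ps:B\to\C$ such that
$\ps(a^2/f)\in(-\infty,0]$ for all $a\in M$.
\end{theorem}

\begin{proof}
Clearing denominators shows that some odd power of $f$ lies in $\Si A^2$ if and
only if $f\in\Si$. Suppose $f=\sum_ia_i^2$ with $a_i\in A_f$, and set
$b_i:=a_i^2/f$. Then $b_i\in\Si$ and $\sum_ib_i=1$. Hence $b_i\in B$ and
$a_i\in M$, and $\ps$ cannot exist.

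Conversely, suppose there is no such $\ps$. The identity
$N+1\pm2a=(N-a^2)+(a\pm1)^2$ shows that
\begin{equation}\label{root}
N-a^2\in\Si\ \Longrightarrow\ a\in B\qquad(a\in A_f,\ N\in\N).
\end{equation}
It follows that $\Si\cap B=\Si B^2$, so $\Si B^2$ is archimedean. Let $Q$ consist
of the finite sums of elements $a^2/f$ with $a\in M$. We check the hypotheses of
Lemma \ref{unit}.

Since $B$ has countable dimension over $\R$, the residue field of each of its
maximal ideals is $\R$ or $\C$. By hypothesis, no maximal ideal can therefore
contain $Q$. Next, let $\ps\in S(B)$. By hypothesis, $\ps(a^2/f)>0$ for some
$a\in M$. For any $a'\in M$, the element $(aa'/f)^2=(a^2/f)(a'^2/f)$ lies in $B$,
so $aa'/f\in B$ by \eqref{root}. Applying $\ps$, we get $\ps(a'^2/f)\ge0$. Lemma
\ref{unit} now yields $1\in Q$, whence $f\in\Si$.
\end{proof}

The weakness of this theorem is that $B$ can be hard to determine. We therefore
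give a version for the situation where the bounded functions define a proper
map. The obstruction then sits on a single fibre. The case where $\pi$ is the
identity is the mechanism behind \cite{sche}. For the description of bounded
functions by divisors at infinity, compare \cite{ps}.

\begin{theorem}\label{fibres}
Let $\pi:U\to Y$ be a proper morphism of varieties with $\pi_*\O_U=\O_Y$, where
$Y$ is affine and $Y(\R)$ is compact. Let $L$ be a line bundle on $U$ and $f$ a
nowhere vanishing section of $2L$. Then $f$ is a sum of squares of sections of
$L$ if and only if, for each closed point $y\in Y$, the restriction of $f$ to the
reduced fibre $U_y$ is the square of a section of $L|_{U_y}$.
\end{theorem}

\begin{proof}
By Zariski's connectedness theorem, $U_y$ is geometrically connected over the
residue field $\kappa(y)\in\{\R,\C\}$. So the regular functions on $U_y$ are the
constants from $\kappa(y)$.

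Suppose $f=\sum_is_i^2$. The functions $s_i^2/f$ are constant on $U_y$ and have
sum $1$. Hence one of the sections, say $s_1$, has no zero on $U_y$. There we
have $s_i=c_is_1$ with constants $c_i$, and $f=(\sum_ic_i^2)s_1^2$ is a square.

For the converse, set $B:=\O(Y)$ and $M:=H^0(U,L)$. Let $\widetilde U\to U$ be
the \'etale double cover on which $f$ acquires a square root $w$. Then
$\O(\widetilde U)=B\oplus w^{-1}M$. Fix $y$ and write $f=s^2$ on $U_y$. The
preimage of $U_y$ in $\widetilde U$ consists of two disjoint copies of $U_y$,
given by $w=\pm s$. For $t\in M$, the function $t/w$ takes the constant values
$\pm t/s\in\kappa(y)$ on them. If all these constants were zero, the two copies
would together form one fibre of $\widetilde U\to\Spec\O(\widetilde U)$. This is
impossible, since the fibres in the Stein factorization of $\widetilde U\to Y$
are connected.

Thus the value of $t^2/f\in B$ at $y$ is a square in $\kappa(y)$ for all
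$t\in M$, and it is nonzero for some $t$. As $\Si B^2$ is archimedean, Lemma
\ref{unit} applies to the set of sums of the elements $t^2/f$ and proves the
claim.
\end{proof}

\section{Ternary forms}\label{ternarysection}

Let $F\ne0$ be a nonnegative ternary form. Its irreducible factors with
infinitely many real zeros have even multiplicity. Removing them does not affect
stubbornness, by Proposition \ref{translate} with $X=\P^2$. So we assume that $F$
has finitely many zeros, and we denote its degree by $2d$.

Consider a curve with finitely many real points on a nonsingular surface. Each of
these points is singular. It also has even multiplicity, because a local equation
does not change sign around it. We blow up a zero of $F$, pass to the strict
transform, and repeat. By resolution of curve singularities, no real point is
left after finitely many steps. We obtain $\rh:X\to\P^2$, a sequence of blow-ups
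in real points at which the successive strict transforms have multiplicities
$2m_1,\dots,2m_r$. We call $\sum_im_i$ the \emph{number of zeros of $F$ counted
with multiplicity}. A nondegenerate zero contributes $1$.

Let $H$ be the class of a line, and let $E_1,\dots,E_r$ be the total transforms of
the exceptional curves. The canonical class of $X$ is $K=-3H+\sum_iE_i$. Setting
$L:=dH-\sum_im_iE_i$, we have
\begin{equation}\label{numbers}
L^2=d^2-\sum_im_i^2,\qquad K\cdot L=\sum_im_i-3d.
\end{equation}
We are in the situation of Proposition \ref{translate}, with a section $f$ of $2L$
that is positive on $X(\R)$. Its divisor $\Ga$ is the strict transform of the
divisor of $F$.

We call $\Ga$ \emph{big} if some divisor supported on $\Ga$ has positive
self-intersection. By the Hodge index theorem, exactly one connected component
$\Ga_\infty$ of $\Ga$ then supports such a divisor. In this case we write
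$\Ga=\Ga_\infty+\Ga_0$ (with multiplicities) and denote by $Z$ the union of all
irreducible curves in $X$ that are disjoint from $\Ga_\infty$. Note that $\Ga_0$ is
supported on $Z$.

\begin{lemma}\label{contract}
Suppose $\Ga$ is big. Then $Z$ is empty or a curve with negative definite
intersection matrix. Moreover, there is a proper morphism
$\pi:X\setminus\Ga_\infty\to Y$ onto a normal affine surface such that
$\pi_*\O=\O_Y$, the set $\pi(Z)$ is finite, $\pi$ is an isomorphism outside $Z$, and
$Y(\R)$ is compact.
\end{lemma}

\begin{proof}
The intersection matrix of the components of $\Ga_\infty$ has nonnegative entries
off the diagonal, and its graph is connected. Its largest eigenvalue is positive,
and by the Perron--Frobenius theorem it has an eigenvector with positive entries.
Approximating this vector and clearing denominators, we get an effective divisor
$P$ with support $\Ga_\infty$ which has positive degree on each of its components.

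An effective divisor with ample normal bundle is semiample
\cite[Theorem III.4.2]{har}. So a multiple of $P$ defines a birational morphism
onto a normal projective surface, and $P$ comes from an ample divisor there. Let
$Y$ be the complement of that divisor. The contracted curves are those orthogonal
to $P$, i.e., the components of $Z$. Their intersection matrix is therefore
negative definite. Finally, $\Ga_\infty$ has no real point, so $Y(\R)$ is the union
of the compact set $\pi(X(\R))$ and a subset of $\pi(Z)$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Let $F$ be a nonnegative ternary form with finitely many zeros.
\begin{enumerate}[(a)]
\item If $\Ga$ is not big, then $F$ is stubborn unless it is a sum of two
squares.
\item If $\Ga$ is big, then $F$ has an odd power which is a sum of squares if and
only if both of the following hold:
\begin{enumerate}
\item[(i)] $\Ga_0=2\Ga_1$ for some divisor $\Ga_1$, defined by a section $\ga$,
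say;
\item[(ii)] the restriction of $f/\ga^2$ to $Z$ is the square of a section of
$(L-\Ga_1)|_Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose $F^k=\sum_iG_i^2$ with $k$ odd and $G_1\neq0$. The $G_i$ give sections
of $kL$. Assume that the field generated by the $G_i/G_1$ has transcendence degree
two. Then $h^0(X,j\Ga)$ grows quadratically in $j$. The positive part of the
Zariski decomposition of $\Ga$, which is supported on $\Ga$, thus has positive
self-intersection \cite[Section 2.3.E]{laz}. This is excluded.

By L\"uroth's theorem, the field is therefore $\R$ or of the form $\R(t)$. In
these fields, each sum of squares is a sum of two squares. We conclude that
$Fc^2=(a+ib)(a-ib)$ with real forms $a,b$ and $c\ne0$. Hence each real irreducible
factor of $F$ which stays irreducible over $\C$ has even multiplicity. The other
factors are, up to sign, products of two conjugate forms. So $F$ is a sum of two
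squares.

(b) Put $X':=X\setminus\Ga_\infty$ and $U:=X\setminus\Ga$. By Proposition
\ref{translate}, we must decide whether $f=\sum_is_i^2$ with sections $s_i$ of $L$
on $U$. Suppose this is the case. The functions $b_i:=s_i^2/f$ are regular on
$X'\setminus Z$, which is the complement of a finite set in the normal surface
$Y$. Hence they are regular on $X'$. Since $\sum_ib_i=1$, along each component of
$\Ga_0$ some $b_i$ has order zero. This shows that $f$ has even order there, which
is (i). As $(s_i/\ga)^2=b_i\cdot f/\ga^2$, the $s_i/\ga$ are sections of $L-\Ga_1$
on all of $X'$.

Consequently, $F$ is not stubborn if and only if (i) holds and $f/\ga^2$ is a sum
of squares of sections of $L-\Ga_1$ on $X'$. The section $f/\ga^2$ vanishes nowhere
on $X'$, so we can apply Theorem \ref{fibres} to the morphism from Lemma
\ref{contract}. On a fibre consisting of one point, $f/\ga^2$ is a square, because
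the point is nonreal or $f$ is positive at it. The other reduced fibres are the
connected components of $Z$. This gives (ii).
\end{proof}

For irreducible forms, \eqref{numbers} makes the statement particularly simple.
That $\sum_im_i^2>d^2$ forces stubbornness here is essentially contained in
\cite{bkr}.

\begin{corollary}\label{irreducible}
Let $F$ be an irreducible nonnegative ternary form of degree $2d$ which is not a
sum of two squares. Then $F$ is not stubborn if and only if $\sum_im_i^2<d^2$ and
$f$ restricts to a square on the union of all curves in $X$ disjoint from $\Ga$.
\end{corollary}

\begin{remark}\label{decidable}
Since only real points were blown up, each curve on $X_\C$ is linearly equivalent
to its conjugate. If an irreducible curve $C$ splits over $\C$ as $C'+\overline{C'}$,
then $C^2=4\,C'\cdot\overline{C'}\ge0$. So curves with negative self-intersection
are geometrically irreducible.

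For a component $C$ of $Z$, adjunction therefore gives $-C^2\le2+K\cdot C$. Also,
$C$ lies in the negative definite lattice orthogonal to the divisor $P$ from Lemma
\ref{contract}. This leaves a finite and computable list of classes. Each
component of $Z$ is the only effective divisor in its class and can be found by
linear algebra. Condition (ii) is a system of quadratic equations on a
finite-dimensional space, and so is being a sum of two squares. By Tarski's
theorem, it is thus \emph{decidable} whether a nonnegative ternary form with real
algebraic coefficients is stubborn.
\end{remark}

\section{Forms with few zeros}\label{fewsection}

We now show that neither obstruction occurs if $K\cdot L<0$. In the next two
lemmas, $X$ is any surface obtained from $\P^2$ by successively blowing up real
points.

\begin{lemma}\label{pointless}
Let $C\subset X$ be a geometrically irreducible curve without real points such that
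$C^2\le0$. Then $C$ is linearly equivalent to $2L_C$ for a class $L_C$ such that
$K\cdot L_C\ge0$ and $K+L_C$ is effective.
\end{lemma}

\begin{proof}
$C$ is the strict transform of a plane curve with finitely many real points. Its
degree and its multiplicities at the centres are even, which gives $L_C$.
Adjunction says $K\cdot L_C\ge-1-2L_C^2$. If $L_C^2=0$, then $K\cdot L_C$ is even
and hence nonnegative. In all cases we get $K\cdot L_C\ge-L_C^2\ge0$. Since
$h^2(K+L_C)=h^0(-L_C)=0$, the Riemann--Roch theorem yields
$h^0(K+L_C)\ge1+\frac12(L_C^2+K\cdot L_C)\ge1$.
\end{proof}

\begin{lemma}\label{rational}
Let $P$ be a nef $\mathbb Q$-divisor on $X$ with $K\cdot P<0$. Let $Z\subset X$ be a
curve with negative definite intersection matrix and $P\cdot Z=0$. Then
$H^1(D,\O_D)=0$ for each effective divisor $D$ supported on $Z$, and each component
of $Z$ is isomorphic to $\P^1_\R$.
\end{lemma}

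\begin{proof}
If $P\cdot D=0$, then $K+D$ has negative intersection with $P$ and is not
effective. As $h^0(K)=h^1(K)=0$, we obtain $h^1(\O_D)=h^0(\omega_D)=h^0(K+D)=0$ for
the divisors $D$ in question. By Remark \ref{decidable}, a component $C$ of $Z$ is
geometrically irreducible, so it is a smooth curve of genus zero. If it had no
real point, then $K+L_C$ would be effective by Lemma \ref{pointless}, although
$P\cdot L_C=0$.
\end{proof}

Let $Z$ be any projective curve with $H^1(Z,\O_Z)=0$ whose components are
isomorphic to $\P^1_\R$. A line bundle $L$ of degree zero on all components is then
trivial. A section of $2L$ is therefore a locally constant function, and we get:
\begin{equation}\label{square}
\text{every section of $2L$ which is positive on $Z(\R)$ is a square.}
\end{equation}

\begin{theorem}\label{few}
A nonnegative ternary form of degree $2d$ which has fewer than $3d$ zeros, counted
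with multiplicity, is not stubborn.
\end{theorem}

\begin{proof}
By \eqref{numbers}, the hypothesis means $K\cdot\Ga<0$.

First case: $\Ga$ is not big. Choose an irreducible component $C$ of $\Ga$ with
$K\cdot C<0$. As $C^2\le0$, Lemma \ref{pointless} shows that $C$ splits over $\C$.
By Remark \ref{decidable}, $C^2=0$, so that $C$ is nef. Each component $D$ of $\Ga$
satisfies $C\cdot D=0$, since otherwise $(jC+D)^2>0$ for large $j$. If $D$ were
geometrically irreducible, then $K+L_D$ would be effective, whereas
$(K+L_D)\cdot C<0$. So all irreducible factors of $F$ split over $\C$, and $F$ is a
sum of two squares.

Second case: $\Ga$ is big. Let $\Ga=P+N$ be the Zariski decomposition. The
components of $N$ have negative self-intersection and no real points. By Lemma
\ref{pointless}, $K\cdot N\ge0$, whence $K\cdot P<0$. The part $P_0$ of $P$ supported
on $\Ga_0$ satisfies $P_0^2=P\cdot P_0\ge0$, so it vanishes by Lemma \ref{contract}.
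Thus $P\cdot Z=0$, and Lemma \ref{rational} applies. All components of $Z$ have real
points, which forces $\Ga_0=0$. In particular, $L$ has degree zero on them. By
\eqref{square}, both conditions in Theorem \ref{main}(b) hold.
\end{proof}

\begin{remark}
A nonnegative ternary sextic which is not a sum of squares is irreducible, by
Hilbert's theorem on quartics. By Theorem \ref{few} and Corollary
\ref{irreducible}, it is stubborn if and only if $\sum_im_i\ge9$. This recovers the
classification in \cite{stub}.
\end{remark}

For nondegenerate zeros, the same bound holds in every dimension. We get this by
projecting the zeros into the plane.

\begin{theorem}\label{fewn}
Let $d\ge3$. A nonnegative form of degree $2d$ in any number of variables which has
fewer than $3d$ zeros, all of them nondegenerate, is not stubborn.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $X$ be the blow-up of $\P^n$ in the zeros
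$p_1,\dots,p_r$ and $L:=dH-\sum_iE_i$. The form gives a section $f$ of $2L$ which is
positive on $X(\R)$. By B\'ezout's theorem, at most $d$ of the $p_i$ lie on a line
and at most $2d$ on a smooth conic, because the form does not vanish on such a
real curve. Let $\la:\P^n\dashrightarrow\P^2$ be a general real linear projection,
and set $q_i:=\la(p_i)$. Let $X_\la$ be the blow-up of $\P^2$ in the $q_i$, with the
class $L_\la:=dH-\sum_iE_i$.

Claim 1: At most $d$ of the $q_i$ lie on a line and at most $2d$ on a smooth conic.
The first assertion is clear. Suppose that $2d+1\ge7$ of the $q_i$ lie on a smooth
conic. No three of the corresponding $p_i$ are collinear. They are not coplanar,
for they would then lie on a smooth conic themselves. Choose six of them, say
$p_1,\dots,p_6$, where $p_1,\dots,p_4$ span a $\P^3$. As $\la$ is general, it suffices
to find one projection under which the six images lie on no conic. After a general
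projection, we may assume $n=3$. Each of $p_5,p_6$ lies on at most one of the four
planes spanned by three of $p_1,\dots,p_4$. So one of these planes contains exactly
three of the six points. Project from a general point of that plane. Three points
go to distinct points of a line, and the other three to noncollinear points outside
this line. No conic contains them all.

Claim 2: $L_\la$ is nef. By Claim 1, we need only consider an irreducible complex
plane curve of degree $e\ge3$. Let $\mu_i$ be its multiplicity at $q_i$, and assume
$s:=\sum_i\mu_i\ge de+1$. Using $r\le3d-1$ and $d\ge3$, we get
$$\sum_i\mu_i(\mu_i-1)\ge\frac{s^2}r-s\ge\frac{de+1}{3d-1}\bigl(d(e-3)+2\bigr)
>\frac e3(3e-7)\ge(e-1)(e-2).$$
This contradicts the genus formula.

Claim 3: $L_\la$ is semiample. We have $L_\la^2=d^2-r>0$ and $K\cdot L_\la=r-3d<0$. By
the Hodge index theorem, the curves orthogonal to $L_\la$ form a negative definite
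curve $Z_\la$ with at most $r$ components. Lemma \ref{rational} applies to it. By
Artin's criterion \cite[Section 2]{art}, $Z_\la$ can be contracted to rational
singular points of a projective surface, and $L_\la$ descends to this surface. It
is ample there by the Nakai--Moishezon criterion.

Claim 4: $L$ is semiample. The map $X\dashrightarrow X_\la$ is a morphism, and pulls
$L_\la$ back to $L$, outside the strict transforms of the centre of $\la$ and of the
linear spaces joining this centre to one of the $p_i$. For general $\la$, these avoid
any given point or curve of $X_\C$. Sections of $kL_\la$ pull back to sections of $kL$
on $X$. So the claim follows from Claim 3.

Claim 5: The union $Z$ of the curves on $X_\C$ orthogonal to $L$ is empty or a curve
with $H^1(Z,\O_Z)=0$ whose components are isomorphic to $\P^1_\R$. None of these
curves lies in some $E_i$. For general $\la$, any finitely many of them are therefore
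mapped birationally onto distinct components of $Z_\la$. Hence there are at most $r$
of them, and we can treat all at once. As $\la$ and the components of $Z_\la$ are
defined over $\R$, so is each component of $Z$, and it is isomorphic to $\P^1_\R$. The
map from $Z$ onto its image $Z'$ is finite and birational. So $H^1(Z,\O_Z)$ is a
quotient of $H^1(Z',\O_{Z'})=0$.

By Claims 4 and 5, a multiple of $L$ defines a birational morphism onto a normal
variety which contracts $Z$ and is an isomorphism elsewhere. The set $U=\{f\ne0\}$ is
the preimage of an affine open subset $Y$. It contains $Z$, and $Y(\R)$ is the image
of $X(\R)$. Now \eqref{square}, Theorem \ref{fibres} and Proposition \ref{translate}
finish the proof.
\end{proof}

Both theorems are sharp. The idea of inheriting stubbornness from a cubic curve is
due to Stengle \cite{ste} and is developed in \cite{stub}.

\begin{example}\label{sharp}
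Let $d\ge3$, and let $C$ be the cubic defined by $G:=y^2z-x^3-xz^2$. Let $o$ be its
point at infinity and $o':=(0:0:1)$. The function $x/z$ is nonnegative on $C(\R)$ and
has divisor $2o'-2o$. Choose distinct points $p_1,\dots,p_{3d}$ with sum $o'$ in the
group $C(\R)$. Let $h$ be a function with divisor $\sum_ip_i-(3d-1)o-o'$. Then
$xz^{2d-1}h^2$ is the restriction of a form $F_1$ of degree $2d$. This form is
nonnegative on $C(\R)$ and cuts out $2\sum_ip_i$.

The bundle $\O_C(2d-3)-\sum_ip_i$ has degree $3d-9$ and is nontrivial, so its $H^1$
vanishes. Forms of degree $2d-3$ thus take arbitrary values at the $p_i$. After
adding a multiple of $G$, we may therefore assume that $F_1$ is singular at all $p_i$.
For large $N$, the form $F:=F_1+NG^2(x^2+y^2+z^2)^{d-3}$ has positive definite Hessian
at the $p_i$ and is positive elsewhere.

If $F^k$ is a sum of squares, one of the squared forms cuts out $k\sum_ip_i$ on $C$.
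Then $k(o'-o)$ is principal and $k$ is even. So $F$ is stubborn and has exactly $3d$
zeros, all nondegenerate. To get such a form in more variables, add the sum of the
squares of the new variables times a positive definite form of degree $2d-2$.
\end{example}

\section{Extreme forms}\label{extremesection}

A nonnegative form is \emph{extreme} if it spans an extreme ray of the cone of
nonnegative forms of its degree. Extreme ternary sextics are squares or stubborn
\cite{bkr}. We show that this does not persist in any higher degree. The examples
come from a sum of two squares by removing one of its zeros.

\begin{theorem}\label{extreme}
For each $d\ge4$, there is an extreme ternary form of degree $2d$ which is not a sum
of squares, but has an odd power which is a sum of squares.
\end{theorem}

\begin{proof}
Put $r:=d^2-1$. Choose real forms $A,B$ of degree $d$ with $d^2$ distinct real common
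zeros $p_0,\dots,p_r$, such that all complex members of their pencil are irreducible
and reduced. This is possible because the first condition is open, and the
decomposable forms have codimension $d-1\ge2$. We work in an affine chart containing
all $p_i$. At each $p_i$, the functions $A$ and $B$ are local coordinates.

On the curve $C=\{B=0\}$, the dualizing sheaf $\O_C(d-3)$ is very ample. By
Riemann--Roch, a function on $C$ with at most a double pole at $p_0$ and no other pole
is therefore constant. It follows that
\begin{equation}\label{cb}
\begin{minipage}{0.85\textwidth}
a form of degree $2d$ whose restriction to $C$ vanishes doubly at $p_1,\dots,p_r$
agrees on $C$ with a multiple of $A^2$.
\end{minipage}
\end{equation}
In particular, such a form vanishes at $p_0$. The same is true for any other real basis
of the pencil. Suppose $Q$ has degree $2d$ and is singular at $p_1,\dots,p_r$. By
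\eqref{cb}, $Q=cA^2+BQ'$, where $Q'$ has degree $d$ and vanishes at $p_1,\dots,p_r$. The
function $Q'/A$ is again constant on $C$. Hence $Q$ is a quadratic form in $A$ and $B$.

The complete intersection $\{p_0,\dots,p_r\}$ imposes independent conditions in degree
$2d$. Choose forms $G_j$ of this degree with $G_j(p_i)=\delta_{ij}$. For small
$t,c_1,\dots,c_r$, the form $A^2+B^2+tG_0+\sum_{j\ge1}c_jG_j$ has a nondegenerate local
minimum near each $p_i$. To first order, its value there is $t$ for $i=0$ and $c_i$ for
$i\ge1$. By the implicit function theorem, we get an analytic family
$$F_t=A^2+B^2+tG_0+O(t^2)$$
whose members, for small $t>0$, are nonnegative and have exactly $r$ zeros. These zeros
$p_i(t)$ are nondegenerate and analytic in $t$, with $p_i(0)=p_i$ for $i=1,\dots,r$. In
particular, $F_t$ is not a square.

Claim 1: $F_t$ is not stubborn for small $t>0$. On the blow-up of $\P^2$ in
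$p_1,\dots,p_r$, the class $L=dH-\sum_iE_i$ satisfies $L^2=1$. Through each point passes
an irreducible member of $|L|$, coming from the pencil. So $L$ is ample by the
Nakai--Moishezon criterion. Ampleness is an open condition \cite[Theorem 1.2.17]{laz}.
Hence the divisor $\Ga$ of $F_t$ is ample, $Z$ is empty, and Theorem \ref{main} applies.

Claim 2: For small $t>0$, each form of degree $2d$ that is singular at all $p_i(t)$ is a
multiple of $F_t$. The singularity conditions form a linear system over the discrete
valuation ring of convergent power series in $t$. If the claim fails, its module of
solutions is a direct summand of rank at least two. So there is an analytic solution
$Q_t$ such that $Q_0$ is not a multiple of $A^2+B^2$. We have seen that $Q_0$ is a
quadratic form in $A,B$. Subtracting a multiple of $F_t$, rotating $(A,B)$ and scaling,
we may assume $Q_t=B^2+tR+O(t^2)$.

Now expand to first order the conditions that $F_t$ and $Q_t$ be singular at $p_i(t)$. In
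the local coordinates $A,B$, this gives
$$R(p_i)=0,\qquad\frac{\partial R}{\partial A}(p_i)=0,\qquad
\frac{\partial R}{\partial B}(p_i)=-2\,\frac d{dt}\Big|_{t=0}B(p_i(t))
=\frac{\partial G_0}{\partial B}(p_i)$$
for $i=1,\dots,r$. Thus $R$ vanishes doubly at these points on $\{B=0\}$, and $R-G_0$ does
so on $\{A=0\}$. By \eqref{cb}, both $R$ and $R-G_0$ vanish at $p_0$. This contradicts
$G_0(p_0)=1$.

A nonnegative summand of $F_t$ is singular at the zeros of $F_t$. So $F_t$ is extreme by
Claim 2. Being extreme and not a square, it is not a sum of squares.
\end{proof}

\section{Forms in six variables}\label{sixsection}

In more variables, stubbornness can depend on whether a line bundle has finite order.
The ruled surfaces we use are a classical source of divisors that are nef but not
semiample (compare \cite[Section 2.3]{laz}).

\begin{theorem}\label{six}
For all large $d$, the set of stubborn forms of degree $2d$ in six variables is not
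semialgebraic.
\end{theorem}

\begin{proof}
Let $C$ be the cubic from Example \ref{sharp}. Note that $C(\R)$ is connected. The complex
line bundles $N$ of degree zero on $C$ with $N+\overline N=0$ are the real points of a real
form $\mathcal T$ of the Jacobian. The identity component of $\mathcal T(\R)$ is a circle.
In it, the elements of odd order and those of infinite order are both dense.

For $N$ on this circle, let $\mathcal E$ be the real bundle of rank two obtained from $N$ by
restriction of scalars, so that $\mathcal E_\C=N\oplus\overline N$. Let $S:=\P(\mathcal E)$,
with the nef class $L_S:=\O_S(1)$. The two summands give conjugate sections $w$ of $L_S-N$
and $\overline w$ of $L_S-\overline N$ without common zeros. For a suitable real
trivialization of $N+\overline N$, the section $f_S:=w\overline w$ of $2L_S$ is positive on
$S(\R)$. If $N$ has infinite order and $k$ is odd, then
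$$H^0(S_\C,kL_S)=\bigoplus_{j=0}^kH^0(C_\C,(k-2j)N)=0.$$
If $N$ has odd order $k$, then $w^k$ is a complex section of $kL_S$. In this case
$f_S^k=s_1^2+s_2^2$ with real sections $s_1,s_2$ of $kL_S$ that have no common zero.

Embed $S$ in $\P^5$, and choose $d_0$ such that its ideal sheaf is $d_0$-regular. Take
$d\ge7d_0$ so large that $dH-L_S$ is very ample on $S$. Choose a smooth member $D$ of this
system with a real point. Let $X$ be the blow-up of $\P^5$ along $D$, with exceptional
divisor $E$, and set $L:=dH-E$. We identify $S$ with its strict transform and write $\I$ for
its ideal sheaf on $X$. Then $L|_S=L_S$, and $\I\otimes(L-H)$ is globally generated. Since
$L$ is ample on the fibres of $E\to D$, it has positive degree on each curve not contained
in $S$. In particular, $L$ is nef.

We claim that all sections of $kL_S$ extend to $X$ for $k\ge1$. Blow up $S$ in $X$, with
exceptional divisor $E'$. The new variety has canonical class $K=-6H+3E+2E'$, and
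$d_0H-E-E'$ is nef on it. The divisor
$$(kL-E')-K-\tfrac12E'=(k-\tfrac12)L+\tfrac72(d_0H-E-E')+\bigl(6+\tfrac12(d-7d_0)\bigr)H$$
is nef and big. The Kawamata--Viehweg vanishing theorem \cite[Theorem 9.1.18]{laz} gives
$H^1(X,\I\otimes kL)=0$, as required.

Extend $f_S$ to $X$ and add a large multiple of $\sum_jt_j^2$, where the $t_j$ generate
$\I\otimes L$. We obtain a section $f$ of $2L$ which is positive on $X(\R)$ and restricts to
$f_S$. It corresponds to a nonnegative form $F$ of degree $2d$, and Proposition
\ref{translate} applies. If $N$ has infinite order, then restriction to $S$ shows that $F$
is stubborn.

Suppose $N$ has odd order $k$, and extend $s_1,s_2$ to $X$. Together with the $t_j^k$, they
generate $kL$. So there is a morphism $\ph:X\to\overline X$ with $\ph_*\O_X=\O_{\overline X}$
such that $kL$ comes from an ample bundle on $\overline X$. It is an isomorphism outside
$S$, and $f^k,s_1,s_2$ descend to $\overline X$. Since $f^k=s_1^2+s_2^2$ on $\ph(S)$, the
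section $f^k$ has no real zero on $\overline X$. The affine variety $Y\subset\overline X$
where it does not vanish thus has compact set of real points. Each fibre over $Y$ is a point
or lies in $S$, where $f$ is a sum of squares away from its zeros. As in the first half of
the proof of Theorem \ref{fibres}, $f$ is a square on each reduced fibre. By that theorem,
$F$ is not stubborn.

It remains to let $N$ vary. The surfaces $S$ form an algebraic family over $\mathcal T$,
obtained from a Poincar\'e bundle. Make the above choices for one value of $N$, taking the
hyperplane class of $S$ sufficiently ample and $d$ sufficiently large. The sections that
define the embedding, the curve $D$, the $t_j$ and $f$ then extend to a neighbourhood in
$\mathcal T$, because the relevant first cohomology groups vanish. The remaining requirements
are open conditions. So $F$ depends semialgebraically on $N$ along an arc of the circle. The
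set of those $N$ for which $F$ is stubborn is dense in this arc and has dense complement. It
is therefore not semialgebraic.
\end{proof}

Adding variables that do not occur in a form does not affect its stubbornness. So Theorem
\ref{six} also holds in more than six variables. We do not know whether it holds in four or
five.

\end{document}
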